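\documentclass[12pt,twoside,a4paper]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\tb}{\mathfrak{t}}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\Herm}{Herm}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spin}{Spin}

\begin{document}

\title{Tight holomorphic maps, a short classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Hamlet's classification of tight holomorphic maps. It does not use the Satake--Ihara classification of holomorphic embeddings.
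\end{abstract}

\maketitle

\section{Introduction}

A maximal representation of a surface group in a Hermitian Lie group has reductive Zariski closure, and the symmetric space of this closure is tightly embedded in that of the ambient group. This result of Burger, Iozzi and Wienhard \cite{BIW1,BIW2} is the main reason for wanting a list of tight maps. The holomorphic ones were classified by Hamlet \cite{H}. His proof starts from the classification of all holomorphic totally geodesic embeddings by Satake \cite{S1} and Ihara \cite{I}, and tests their regular subalgebras and (H2)-representations one by one. The later, more explicit lists of Hamlet and Pozzetti \cite{HP} rely on \cite{H}.

Here we find the tight maps directly. A tight holomorphic map amounts to a unital homomorphism $\phi$ of Euclidean Jordan algebras and a map $\psi$ of modules, subject to one quadratic equation, and this equation can be solved by linear algebra. The proof needs neither the Satake--Ihara classification nor bounded cohomology or root systems. It covers reducible domains and the exceptional targets, and it shows which maps are equivalent.

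Several ingredients are due to others. Lemma \ref{crit} is the diagonal disc criterion of \cite{BIW1} in Jordan language. For tube domains, the link between tightness and Jordan homomorphisms is in Hartnick and Strubel \cite{HS}. The description of a domain by an algebra and a module is the theory of symmetric Siegel domains \cite{L,S2}. The representations in Section \ref{reps} are classical \cite{JJ}, and we reprove what we need by Jacobson's coordinatization argument. Our contribution is to obtain the whole classification this way, in particular for the targets that are not of tube type.

\section{Description of the problem and the result}\label{descr}

Let $\X=G/K$ and $\X'=G'/K'$ be Hermitian symmetric spaces of noncompact type, where $G,G'$ are the identity components of the isometry groups. The K\"ahler forms $\omega,\omega'$ are scaled so that every irreducible factor has minimal holomorphic sectional curvature $-1$. All maps $f\colon\X\to\X'$ are assumed totally geodesic. Such a map is \emph{tight} if
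\begin{equation}\label{tightdef}
\sup_{\Delta\subset\X}\int_\Delta f^*\omega'=\sup_{\Delta\subset\X'}\int_\Delta\omega',
\end{equation}
where $\Delta$ runs over geodesic triangles. The maps $f$ and $g\circ f$, $g\in G'$, are \emph{equivalent}.

We name maps by their Lie algebra homomorphisms $\g\to\g'$, discard compact factors, and fix an identification of each irreducible factor with its usual model. Recall that $so(1,2)=su(1,1)$, $so(2,2)=su(1,1)\oplus su(1,1)$ and $so^*(6)=su(1,3)$.

For $\K=\R,\C,\HH$ let $\tb_n(\K)$ denote $sp(2n)$, $su(n,n)$, $so^*(4n)$ respectively. Its domain is the unit ball in the complexification of the Jordan algebra $H_n(\K)$ of Hermitian matrices, with product $a\circ b=\frac12(ab+ba)$. For $so(k+1,2)$ the same role is played by $J_k=\R\oplus\R^k$, where $x\circ y=\langle x,y\rangle$ for $x,y\in\R^k$. A unital homomorphism of Jordan algebras induces a holomorphic map of the domains. We need two families.

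\emph{Standard maps} $\tb_r(\D)\to\tb_n(\K)$, for $\D,\K\in\{\R,\C,\HH\}$. If $\D\subset\K$, take the inclusion $H_r(\D)\subset H_r(\K)$. If $\K\subsetneq\D$, view $\D^r$ as $\K^n$ and take $H_r(\D)\subset H_n(\K)$. If $\D=\K=\C$, transposition is a second standard map.

\emph{Spin maps} of $so(p,2)$, $p\geq3$. Put $d=2^{[(p-1)/2]}$. The Clifford algebra generated by $\R^{p-1}$ with the relations $x^2=|x|^2$ has two simple summands if $p\equiv2,6$ modulo $8$, and one otherwise \cite{Ha}. Projection onto a summand, with the generators taken Hermitian, gives a homomorphism of $J_{p-1}$:
\[
\begin{array}{c|ccc}
p \bmod 8&1,2,3&0,4&5,6,7\\ \hline
\text{summand}&M_d(\R)&M_d(\C)&M_{d/2}(\HH)\\
\text{target of the spin map}&sp(2d)&su(d,d)&so^*(2d)
\end{array}
\]

\begin{df}
The \emph{basic maps over $\K$} are the following maps into algebras $\tb_n(\K)$: the isomorphism $su(1,1)\to\tb_1(\K)$, the standard maps of $\tb_r(\D)$ for $r\geq3$, and the spin maps followed by a standard map.
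\end{df}

A \emph{block sum} is a block diagonal homomorphism in which each block is a map of one simple factor of $\g$. Every factor occurs at least once, and unused rows and columns are filled with zeros. The \emph{rank} of a block is the real rank of its target.

\begin{thm}\label{main}
A holomorphic map is tight if and only if its component in each irreducible factor of $\X'$ is a projection onto some factors of $\X$ followed by a tight holomorphic embedding. For simple $\g'$, the tight holomorphic embeddings $\g\to\g'$ are, up to equivalence, exactly the following.
\begin{enumerate}
\item $\g'=\tb_n(\K)$: block sums of basic maps over $\K$, of total rank $n$.
\item $\g'=su(n,n+b)$, $b\geq1$: block sums, of total rank $n$, of basic maps over $\C$ and identity maps of factors $su(r_j,r_j+b_j)$, where $b_j\geq1$ and $\sum b_j\leq b$, the sum being over these blocks.
\item $\g'=so^*(4n+2)$: block sums, of total rank $n$, of basic maps over $\HH$ and at most one other block. That block is the identity of $so^*(4r+2)$ or the usual inclusion $su(r,r+1)\subset so^*(4r+2)$, $r\geq1$.
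\item $\g'=so(n,2)$: embeddings of $so(m,2)$, $1\leq m\leq n$.
\item $\g'=e_{6(-14)}$: embeddings of
\begin{gather*}
so(m,2)\ (1\leq m\leq8),\qquad su(1,1)\oplus su(1,q)\ (2\leq q\leq5),\\
su(1,2),\quad su(1,2)\oplus su(1,2),\quad su(2,3),\quad su(2,4),\quad so^*(10),\quad e_{6(-14)}.
\end{gather*}
\item $\g'=e_{7(-25)}$: embeddings of
\begin{gather*}
su(1,1)\oplus so(m,2)\ (1\leq m\leq10),\\
su(1,1),\quad sp(6),\quad su(3,3),\quad so^*(12),\quad e_{7(-25)}.
\end{gather*}
\end{enumerate}
In \textup{(1)--(3)}, two block sums are equivalent if and only if they have the same blocks up to order. In \textup{(4)--(6)}, each listed $\g$ has exactly one class of tight holomorphic embeddings, except for $m=n$ even in \textup{(4)}, $m=8$ in \textup{(5)} and $m=1,10$ in \textup{(6)}. In those cases there are two classes, exchanged by an automorphism of $\X$.
\end{thm}

The embeddings in (4)--(6) are constructed in the proof. Section \ref{red} reduces the problem to the quadratic equation. Section \ref{reps} determines the representations of Jordan algebras, and Section \ref{targets} solves the equation for each target. Section \ref{compare} puts the result in the form given in \cite{H}.

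\section{Reduction to linear algebra}\label{red}

The reduction rests on two lemmas. We state them first, then list the remaining structure theory, and then prove them. The facts about Jordan triples and algebras recalled in this section can be found in \cite[\S\S2--5, 10]{L}, \cite[Chapters II, V]{S2} and \cite{FK}.

Realize $\X$ as the unit ball of a positive Hermitian Jordan triple $V$. For matrices the product is $\{x,y,z\}=\frac12(xy^*z+zy^*x)$. The group $K$ is the identity component of $\operatorname{Aut}V$, and the irreducible factors of $\X$ correspond to the simple ideals of $V$. The holomorphic totally geodesic maps with $f(0)=0$ are the restrictions of the complex linear maps $V\to V'$ that preserve the triple product.

A \emph{tripotent} is an element with $\{c,c,c\}=c$. It is a sum of orthogonal primitive tripotents, whose number is $\rk c$. One has $\rk c\leq\rk\X$, and $c$ is \emph{maximal} when equality holds. The group $K$ is transitive on maximal tripotents. The metric at $0$ is $4\operatorname{Re}\langle\,,\rangle$, where the Hermitian product satisfies $\langle c,c\rangle=\rk c$ for all tripotents. We fix maximal tripotents $e\in V$ and $e'\in V'$.

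\begin{lma}\label{crit}
A triple homomorphism $f\colon V\to V'$ is tight if and only if the tripotent $f(e)$ is maximal.
\end{lma}

A tripotent of a direct sum is maximal exactly when all its components are, and $\ker f$ is a sum of simple ideals. So Lemma \ref{crit} gives the first sentence of Theorem \ref{main}. It also shows that a holomorphic embedding between spaces of equal rank is tight, since it preserves orthogonality of tripotents.

Put $A=\{a\in V:\{e,a,e\}=a\}$ and $W=\{u\in V:\{e,e,u\}=\frac12u\}$. Then $V=A_\C\oplus W$. For $a,b\in A_\C$ and $u,v\in W$ define
\[
a\circ b=\{a,e,b\},\qquad a\cdot u=2\{a,e,u\},\qquad \Phi(u,v)=2\{u,v,e\}.
\]
Then $A$ is a Euclidean Jordan algebra with unit $e$, and $a\mapsto a\,\cdot$ is a unital Jordan homomorphism $A\to\Herm(W)$. The element $\Phi(u)=\Phi(u,u)$ lies in $A$ and is determined by
\begin{equation}\label{dual}
\langle\Phi(u),a\rangle=\langle a\cdot u,u\rangle\qquad(a\in A).
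\end{equation}
In particular $\Phi(u)\neq0$ for $u\neq0$. Let $L$ be the stabilizer of $e$ in $K$. Primes denote the same objects for $\X'$.

\begin{df}
A \emph{morphism} $(A,W)\to(A',W')$ consists of a unital Jordan homomorphism $\phi\colon A\to A'$ and a complex linear map $\psi\colon W\to W'$ that is $A$-linear, i.e.\ $\psi(a\cdot u)=\phi(a)\cdot\psi(u)$, and satisfies
\begin{equation}\label{quad}
\Phi'(\psi(u))=\phi(\Phi(u))\qquad(u\in W).
\end{equation}
\end{df}

\begin{lma}\label{morph}
The rule $f=\phi_\C\oplus\psi$ gives a bijection from the $L'$-orbits of morphisms $(A,W)\to(A',W')$ to the equivalence classes of tight holomorphic maps $\X\to\X'$.
\end{lma}

Lemma \ref{morph} leaves us with solving \eqref{quad}. The pair $(A,W)$ is the direct sum of the pairs $(A_i,W_i)$ of the simple factors $\g_i$, and these are as follows. The group $L$ is the image of the group in the last column.
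\begin{equation}\label{table}
\begin{array}{l|lll}
\g&A&W&L\\ \hline
\tb_n(\K)&H_n(\K)&0&O(n),\ U(n),\ Sp(n)\\
su(n,n+b)&H_n(\C)&M_{n,b}(\C)&U(n)\times U(b)\\
so^*(4n+2)&H_n(\HH)&\HH^n&Sp(n)\times U(1)\\
so(k+1,2)&J_k&0&O(k)\ (k\text{ even}),\ SO(k)\ (k\text{ odd})\\
e_{6(-14)}&J_7&S=\OO\otimes\C&\Spin(7)\times U(1)\\
e_{7(-25)}&H_3(\OO)&0&F_4
\end{array}
\end{equation}
Here $Sp(n)$ and $F_4$ are the compact groups, and $U(1)$ acts trivially on $A$ and by scalars on $W$. We have $J_0=\R$, $J_1=\R\oplus\R$ and $H_2(\D)=J_{1+\dim\D}$. In the second and third rows $A$ acts by matrix multiplication, complex scalars act on the right, and $\Phi(u)=uu^*$.

On the spinor module $S$, a vector $x\in\R^7=\operatorname{Im}\OO$ acts by $x\cdot u=i\,xu$. For $u=\alpha+i\beta$ with $\alpha,\beta\in\OO$ we get $\langle x\cdot u,u\rangle=2\langle x\alpha,\beta\rangle$. Since $(\operatorname{Im}\OO)\alpha=\alpha^\perp$ for $\alpha\neq0$, it follows that
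\begin{equation}\label{real}
\langle x\cdot u,u\rangle=0\ \text{ for all }x\in\R^7
\iff u\in\C\gamma\ \text{ for some }\gamma\in\OO.
\end{equation}

Finally, $(A,W)$ determines the triple product. It is symmetric in the outer variables, and for $a,b,c\in A_\C$ and $u,v,w\in W$ one has
\begin{equation}\label{triple}
\begin{aligned}
\{a,b,c\}&=(a\circ\bar b)\circ c+(c\circ\bar b)\circ a-(a\circ c)\circ\bar b,\\
2\{a,b,u\}&=a\cdot(\bar b\cdot u),\qquad 2\{u,v,a\}=\Phi(u,\bar a\cdot v),\\
2\{u,v,w\}&=\Phi(u,v)\cdot w+\Phi(w,v)\cdot u,\\
\{a,u,b\}&=\{u,a,v\}=0.
\end{aligned}
\end{equation}

\begin{proof}[Proof of Lemma \ref{crit}]
The theorem of Domic--Toledo and Clerc--{\O}rsted \cite{DT,CO} says that $\sup_\Delta\int_\Delta\omega=\pi\rk\X$ for every $\X$. Let $\omega_i$ and $r_i$ be the K\"ahler forms and ranks of the irreducible factors of $\X$. As $f$ intertwines geodesic symmetries, $f^*\omega'$ is $G$-invariant. Hence $f^*\omega'=\sum m_i\omega_i$. At the origin this reads $|f(x)|^2=\sum m_i|x_i|^2$, so $m_i\geq0$. A triangle in $\X$ is an arbitrary choice of one triangle in each factor. The left side of \eqref{tightdef} is therefore
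\[
\pi\sum m_ir_i=\pi|f(e)|^2=\pi\rk f(e),
\]
and the right side is $\pi\rk\X'$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{morph}]
By Lemma \ref{crit}, triple homomorphisms with $f(e)=e'$ are tight, and every tight holomorphic map is equivalent to one of them. An element of $G'$ carrying one such map to another fixes $0$ and $e'$, so it lies in $L'$. Such an $f$ restricts to a morphism, because $A$, $W$ and their operations are defined by $e$ and the triple product. Conversely, given a morphism, polarizing \eqref{quad} gives $\Phi'(\psi u,\psi v)=\phi_\C\Phi(u,v)$. Then $\phi_\C\oplus\psi$ preserves all the products in \eqref{triple}.
\end{proof}

\section{Representations of Jordan algebras}\label{reps}

An \emph{$A$-module over $\K$} is a finite dimensional right $\K$-vector space $M$ with a positive definite Hermitian form and a unital Jordan homomorphism $\phi\colon A\to\Herm(M)$. Write $E_{ij}$ for the matrix units, and $a[ij]=aE_{ij}+\bar aE_{ji}$ for $i\neq j$.

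\begin{lma}\label{coord}
Let $r\geq3$, let $\D\in\{\R,\C,\HH,\OO\}$, and let $R$ be a unital real algebra with involution, not necessarily associative. Suppose that a linear map $\phi\colon H_r(\D)\to H_r(R)$ preserves $\circ$ and fixes all $E_{ii}$ and $1[1j]$. Then $\phi$ is obtained by applying a unital homomorphism $t\colon\D\to R$ of algebras with involution to each entry.
\end{lma}

\begin{proof}
The element $x=\phi(a[ij])$ satisfies $E_{ii}\circ x=E_{jj}\circ x=x/2$. So $x=t_{ij}(a)[ij]$, and $t_{ji}(\bar a)=\overline{t_{ij}(a)}$. For distinct $i,j,k$ the identity $2\,a[ij]\circ b[jk]=(ab)[ik]$ gives
\[
t_{ij}(a)\,t_{jk}(b)=t_{ik}(ab).
\]
From $t_{i1}(1)=t_{1j}(1)=1$ we get $t_{ij}(1)=1$ for all $i\neq j$. Taking $b=1$ and then $a=1$ gives $t_{ij}=t_{ik}=t_{jk}$. So all $t_{ij}$ are the same map $t$, which is multiplicative and respects the involutions.
\end{proof}

\begin{lma}\label{modules}
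Every $A$-module over $\K$ is an orthogonal sum of irreducible modules, whose multiplicities determine it up to unitary isomorphism. The basic maps over $\K$ of the simple factors of $\g$ give each irreducible module exactly once.
\end{lma}

\begin{proof}
The orthogonal complement of a submodule is a submodule, and the unitary part of a module isomorphism is a module isomorphism. This proves the first assertion. The units of the simple ideals $A_i$ act as orthogonal projections onto the summands of a decomposition $M=\bigoplus M_i$, and $A_i$ acts only on $M_i$. So we may assume that $A$ is simple. The case $A=\R$ is trivial.

Let $A=H_r(\D)$ with $r\geq3$, and let $M\neq0$. The projections $\phi(E_{jj})$ decompose $M$ into orthogonal subspaces $N_j$. The element $x=1[1j]$ satisfies $E_{11}\circ x=E_{jj}\circ x=x/2$ and $x^2=E_{11}+E_{jj}$. So $\phi(x)$ exchanges $N=N_1$ and $N_j$ isometrically and kills the other summands. We use these maps to identify $M$ with $N^r$, and apply Lemma \ref{coord} with $R=\End_\K N$. The map $t$ is injective and $R$ is associative, so $\D\neq\OO$. Moreover $\phi$ extends to a representation of the associative algebra $M_r(\D)$, which is generated by $A$.

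Let $A=J_k$ with $k\geq2$. A module is a linear map $\phi\colon\R^k\to\Herm(M)$ with $\phi(x)^2=|x|^2$, so it extends to a representation of the Clifford algebra. If it is irreducible, it factors through a simple summand.

In both cases it remains to list the irreducible representations over $\K$ of a real algebra $M_s(\D)$. They are the spaces $N^s$ with $N$ an irreducible module of $\D\otimes_\R\K^{\mathrm{op}}$. If $\D=\K=\C$ there are two, $N=\C$ and its conjugate. Otherwise $\D\otimes_\R\K^{\mathrm{op}}$ is simple, and $N$ is the larger of $\D$ and $\K$. These are the standard maps.
\end{proof}

\section{The simple targets}\label{targets}

We now prove (1)--(6) of Theorem \ref{main}, one target at a time. Throughout, $(\phi,\psi)$ is a morphism with $\phi$ and $\psi$ injective, which we normalize by elements of $L'$. If $W'=0$, then $W=0$ and only $\phi$ has to be found. In (1)--(3), $\phi$ makes $M=\K^n$ an $A$-module whose isomorphism class is unchanged by $L'$. Hence sums with different blocks are inequivalent.

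\medskip
\noindent{\bf Maps into $\g'=sp(2n)$, $su(n,n)$, $so^*(4n)$}
\smallskip

Here $W'=0$, and $L'$ acts as the unitary group of $M$. So (1) is Lemma \ref{modules}.

\medskip
\noindent{\bf Maps into $\g'=su(n,n+b)$}
\smallskip

Here $W'=\operatorname{Hom}(\C^b,M)$, and \eqref{quad} reads
\begin{equation}\label{gram}
\psi(u)\psi(u)^*=\phi(\Phi(u)).
\end{equation}
Decompose $M$ into irreducible modules $(M_j,\phi_j)$, and let $\psi_j(u)$ be the corresponding block rows of $\psi(u)$. Each pair $(\phi_j,\psi_j)$ also satisfies \eqref{gram}.

Suppose that $M_j$ belongs to a factor $\g_i$ with $W_i\neq0$, and let $N\subset W_i$ be an irreducible submodule. As $\phi_j$ is injective on $A_i$, \eqref{gram} shows that $\psi_j$ does not vanish on $N$. By Schur's lemma there are an isomorphism $\theta\colon N\to M_j$ and a row vector $w\neq0$ such that $\psi_j(u)=\theta(u)w$ for $u\in N$. So $\phi_j(A_i)$ contains all $\theta(u)\theta(u)^*$, and therefore $A_i\cong\Herm(M_j)$. By \eqref{table}, $\g_i=su(r_j,r_j+b_j)$, and $M_j\cong N$ is its module $\C^{r_j}$. For every other $j$ the factor has $W_i=0$, the map $\phi_j$ gives a basic map, and we put $b_j=0$.

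Thus $\phi$ comes from a block sum into $su(n,n+b_0)$, where $b_0=\sum b_j$. Let $(\phi,\psi_0)$ be the morphism of this block sum. Explicitly, $\psi_0(u)$ is the block diagonal $n\times b_0$ matrix whose $j$th block is the component of $u$ in the relevant $W_i$. Polarizing \eqref{gram} gives
\[
\psi(u)\psi(v)^*=\psi_0(u)\psi_0(v)^*\qquad(u,v\in W).
\]
So the families $\psi_0(v)^*x\in\C^{b_0}$ and $\psi(v)^*x\in\C^b$, indexed by $v\in W$ and $x\in M$, have the same Gram matrix. The first family spans $\C^{b_0}$. Hence there is an isometry $T\colon\C^{b_0}\to\C^b$ with $\psi(v)^*=T\psi_0(v)^*$ for all $v$. It follows that $b_0\leq b$, and that $\psi=(\psi_0,0)$ up to $U(b)$. Conversely, this formula defines a morphism whenever $b_0\leq b$. This proves (2).

\medskip
\noindent{\bf Maps into $\g'=so^*(4n+2)$}
\smallskip

If $W=0$, Lemma \ref{modules} gives the block sums of basic maps. Assume $W\neq0$. Equation \eqref{gram} holds again, but now $\psi(u)$ is a single vector of $M=\HH^n$, so the left side has rank one for $u\neq0$. Since $\phi$ is injective, every $\Phi(u)$ is a multiple of a primitive idempotent.

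This fails for $u=u_1+u_2$ with nonzero components in two factors. It fails for a matrix $u$ of rank two in a factor $su(r,r+b)$ with $r,b\geq2$. It also fails for $0\neq u\in\OO$ in a factor $e_{6(-14)}$, since then $\Phi(u)$ is a multiple of the unit of $J_7$ by \eqref{dual} and \eqref{real}. For a factor $su(1,1+b)$, the map $\psi$ embeds $\C^b$ in one quaternionic line, so $b\leq2$. As $su(1,3)=so^*(6)$, we conclude that exactly one factor $\g_1$ has $W_1\neq0$, and that it is $su(r,r+1)$ or $so^*(4r+2)$. In other words,
\[
(A_1,W_1)=(H_r(\D),\D^r),\qquad \D=\C\text{ or }\HH.
\]
Moreover $\phi(uu^*)=\psi(u)\psi(u)^*$. So $\psi$ determines $\phi$ on $A_1$, and $\psi$ is an isometry because $\phi$ preserves idempotents.

Let $\epsilon_1,\dots,\epsilon_r$ be the standard basis of $\D^r$. The unit vectors $\psi(\epsilon_l)$ span the ranges of the mutually orthogonal projections $\phi(E_{ll})$. After applying an element of $Sp(n)$, they are the first $r$ basis vectors of $\HH^n$. Then $\psi$ is the inclusion on $\C^r$, and $\phi$ is the inclusion on $H_r(\C)$.

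If $\D=\HH$, then $\psi(\epsilon_1\mathbf j)$ is a unit vector of $\epsilon_1\HH$ orthogonal to $\epsilon_1\C$. So it equals $\epsilon_1\mathbf j\lambda$ with $\lambda\in U(1)$. For $\mu\in U(1)$, the map $x\mapsto\mu^{-1}x\mu$ lies in $L'$, fixes $\C^r$ and replaces $\lambda$ by $\mu^2\lambda$. We may therefore take $\lambda=1$. Applying $1[1l]$ gives $\psi(\epsilon_l\mathbf j)=\epsilon_l\mathbf j$ for all $l$.

In both cases $\psi$ is now the inclusion $\D^r\subset\HH^r\subset\HH^n$, which does satisfy \eqref{gram}. The other factors act on the complement $\HH^{n-r}$, where Lemma \ref{modules} applies. Taking $n=r$, we see that $su(r,r+1)$ has just one class of tight holomorphic embeddings in $so^*(4r+2)$. It contains the usual inclusion, since the ranks are equal. This proves (3).

\medskip
\noindent{\bf Maps into $\g'=so(n,2)$}
\smallskip

Here $W'=0$. A subspace of $J_{n-1}$ containing $1$ has the form $\R\oplus E$, so $A\cong J_k$ with $k\leq n-1$. The nonzero vectors of $\R^k$ are exactly the nonscalar elements of $J_k$ with scalar square. Hence the embeddings $\phi$ correspond to the isometries $\R^k\to\R^{n-1}$. These form one $SO(n-1)$-orbit if $k<n-1$. If $k=n-1$ they form two, which $L'$ identifies exactly when $n$ is odd. This proves (4).

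\medskip
\noindent{\bf Maps into $\g'=e_{6(-14)}$}
\smallskip

As in the previous case, $A=J_k$ and $\phi$ is an isometry of $\R^k$ onto a subspace $E\subset\R^7$. It is unique up to $\Spin(7)$ if $k<7$, and there are two classes if $k=7$. For $W=0$ this gives the algebras $so(m,2)$, $m\leq8$.

Assume $W\neq0$. By \eqref{table}, the possible $\g$ for $k=0,1,3,5,7$ are respectively
\[
su(1,1+b),\quad su(1,1+b_+)\oplus su(1,1+b_-),\quad su(2,2+b),\quad so^*(10),\quad e_{6(-14)},
\]
and no other $k$ occurs. Fix $\phi$ and put $F=E^\perp\subset\R^7$. The group $\Spin(F)\times U(1)$ fixes $\phi$, so it is available for normalizing $\psi$. We have $|\phi(a)|^2=\nu|a|^2$, with $\nu=2$ for $k=0$ and $\nu=1$ otherwise. Pair \eqref{quad} with $\phi(A)$ and with $F$, using \eqref{dual}. We find that an $A$-linear map $\psi\colon W\to S$ satisfies \eqref{quad} if and only if
\begin{equation}\label{e6}
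\psi/\sqrt\nu\ \text{ is an isometry}\qquad\text{and}\qquad F\cdot\psi(W)\perp\psi(W).
\end{equation}

\emph{The case $k=0$.} By \eqref{real}, the second condition says that every vector of $\psi(W)$ is a multiple of a vector of $\OO$. For independent $\alpha,\beta\in\OO$ the vector $\alpha+i\beta$ is not of this form. So the condition holds exactly when $\psi(W)=\C\alpha$ with $\alpha\in\OO$. Since $\Spin(7)$ is transitive on the unit sphere of $\OO$, we get one class, with $\g=su(1,2)$.

For odd $k$, the algebra $J_k$ has two irreducible complex modules $\Sigma_\pm$. They have dimension $2^{(k-1)/2}$, and the volume element $x_1\cdots x_k$ of the Clifford algebra acts on them by opposite nonzero scalars.

\emph{The case $k=7$.} The map $\psi\colon S\to S$ intertwines $x_1\cdots x_7$ with $\phi(x_1)\cdots\phi(x_7)$, so $\det\phi=1$. We may then take $\phi=\mathrm{id}$, and $\psi\in U(1)$ by Schur's lemma. There is one class.

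Now let $k=1,3,5$, and write $S=S_+\oplus S_-$ with $S_\pm=\Sigma_\pm\otimes N_\pm$. The unit vectors of $F$ anticommute with the volume element of $E$, so they exchange $S_+$ and $S_-$. Hence $\dim S_\pm=4$, and $\dim N_\pm=4,2,1$ respectively. The even Clifford algebra of $F$ commutes with $E$, so it acts on $N_\pm$. By dimension, $N_\pm$ is a half-spin module of
\[
\Spin(F)=SU(4),\quad SU(2)\times SU(2),\quad U(1)
\]
respectively. Thus $\Spin(F)\times U(1)$ induces the full unitary group of $N_+$, and likewise of $N_-$.

\emph{The case $k=1,3,5$ with $W=\Sigma_\pm\otimes\C^b$.} The second condition in \eqref{e6} is automatic, because $\psi(W)\subset S_\pm$. So $\psi$ is given by an arbitrary isometry $\C^b\to N_\pm$. It exists if and only if $b\leq\dim N_\pm$, and is then unique up to equivalence. This gives $su(1,1)\oplus su(1,q)$ for $2\leq q\leq5$, and $su(2,3)$, $su(2,4)$, $so^*(10)$.

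\emph{The case $k=1$ with $b_+,b_->0$.} Let $u\in S_+$ and $v\in S_-$ be any unit vectors in $\psi(W)$, and put $w=u+v$. Then $\langle x\cdot w,w\rangle=0$ for $x\in E$ because $|u|=|v|$, and for $x\in F$ by \eqref{e6}. So $\bar w\in\C w$ by \eqref{real}. Conjugation of $S=\OO\otimes\C$ over $\OO$ anticommutes with $E$, so it exchanges $S_+$ and $S_-$. Hence $v\in\C\bar u$. As $u$ and $v$ were arbitrary, $b_+=b_-=1$, and $\psi$ is given by a pair $(u,\lambda\bar u)$ with $|\lambda|=1$.

Every such pair satisfies \eqref{e6}: multiplication by $x\in\operatorname{Im}\OO$ is skew-symmetric, so $\langle x\cdot u,\bar u\rangle=0$. A scalar $\mu\in U(1)$ replaces $\lambda$ by $\mu^2\lambda$. The group $\Spin(F)=SU(4)$ commutes with conjugation and is transitive on the unit vectors $u\in S_+$. So there is one class, with $\g=su(1,2)\oplus su(1,2)$. This proves (5).

\medskip
\noindent{\bf Maps into $\g'=e_{7(-25)}$}
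\smallskip

We use the following classical properties of $L'=F_4=\operatorname{Aut}H_3(\OO)$; see \cite{FK,Ha,SV}.
\begin{itemize}
\item $F_4$ is transitive on ordered triples of orthogonal primitive idempotents.
\item The stabilizer of $E_{11}$ acts on the complementary block $H_2(\OO)=J_9$ as $SO(9)$.
\item The stabilizer $\Spin(8)$ of all $E_{ii}$ is transitive on the pairs $(a[12],b[13])$ with $|a|=|b|=1$.
\item The subgroup $\operatorname{Aut}\OO$ is transitive on the algebra embeddings $\D\to\OO$, for each of $\D=\R,\C,\HH,\OO$.
\end{itemize}

Here $W=0$ and $A$ has rank at most $3$. If $A$ is not simple, then $A=\R\oplus J_k$. For $k\geq1$ the unit of the first summand is mapped to a primitive idempotent. For $k=0$ this holds for exactly one of the two summands, which gives two cases exchanged by an automorphism of $A$. We move this idempotent to $E_{11}$. What remains is a unital embedding $J_k\to J_9$ up to $SO(9)$. There is one such class for $k<9$, and there are two for $k=9$.

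If $A$ is simple, its primitive idempotents form a connected set, so their images all have the same rank. Hence $\rk A$ divides $3$. For $A=\R$ there is only one $\phi$. For $A=H_3(\D)$ we may assume that $\phi$ fixes the $E_{ii}$. Then $\phi(1[1j])=a_j[1j]$, and squaring gives $|a_j|=1$, so we may assume $a_2=a_3=1$. By Lemma \ref{coord}, $\phi$ is induced by an embedding $\D\to\OO$, and so it is equivalent to the inclusion $H_3(\D)\subset H_3(\OO)$. This proves (6) and completes the proof of Theorem \ref{main}. \qed

\section{Regular subalgebras and (H2)-representations}\label{compare}

In \cite{H} the classification is given as a list of elementary maps from which all others are built. This form follows from Theorem \ref{main}.

\begin{cor}
Every tight holomorphic map is obtained, by compositions and direct sums, from holomorphic isomorphisms, projections, diagonal maps and the following tight embeddings.
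\begin{enumerate}
\item[(a)] The classical inclusions
\begin{align*}
su(p,s)&\subset su(p,q),&&p\leq s<q,\\
su(l,s)\oplus su(p-l,q-s)&\subset su(p,q),&&l\leq s,\ p-l\leq q-s,\\
sp(2l)\oplus sp(2p-2l)&\subset sp(2p),\\
su(l,l)&\subset sp(4l),\\
so^*(2l)\oplus so^*(2p-2l)&\subset so^*(2p),&&l(p-l)\text{ even},\\
su([p/2],p-[p/2])&\subset so^*(2p),\\
so(m,2)&\subset so(n,2),&&1\leq m<n.
\end{align*}
\item[(b)] In $e_{6(-14)}$, the subalgebras $su(1,1)\oplus su(1,5)$, $su(1,2)\oplus su(1,2)$, $su(2,4)$, $so^*(10)$ and $so(8,2)$. In $e_{7(-25)}$, the subalgebras $su(3,3)$, $so^*(12)$ and $su(1,1)\oplus so(10,2)$.
\item[(c)] The inclusions $sp(2r)\subset su(r,r)$ and $so^*(4r)\subset su(2r,2r)$, and the spin maps.
\end{enumerate}
Conversely, all maps built in this way are tight.
\end{cor}

\begin{proof}
The listed maps occur in Theorem \ref{main}, and Lemma \ref{crit} shows that tightness is preserved by compositions and direct sums. Block sums are formed with diagonal maps and the inclusions in (a). A standard map is an isomorphism, or occurs in (a) or (c), or is a composition of two of these through some $su(n,n)$. This settles the classical targets. By (1)--(4) of the theorem, each $\g\neq\g'$ in (5) or (6) embeds tightly in one of the algebras in (b). By uniqueness, the composite is the only tight holomorphic embedding in $\g'$, up to equivalence and automorphisms of $\X$.
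\end{proof}

The regular subalgebras of \cite{H,I} with the names in (b) have full rank. They are therefore tight, and conjugate to the subalgebras constructed in Section \ref{targets}. The theorem also disposes of the exterior powers $\bigwedge^m\C^{p+1}$ of $su(p,1)$ with $1<m<p$. By (1) and (2), none of them is tight in a target $sp(2n)$, $so^*(4n)$ or $su(n,n+b)$. By (3), only the isomorphism $su(3,1)\cong so^*(6)$ remains.

\begin{rem}
Our spin maps are the spin representations of \cite{H,S1}. Let $\g=\mathfrak k+\mathfrak p$ be the Cartan decomposition, identify $\mathfrak p$ with $V$, and let $Z\in\mathfrak k$ induce the complex structure. If $W=0$, then $Z$ is a fixed multiple of $[e,ie]$. So the maps in (c) send $Z$ to $Z'$, which is condition (H2). For a spin map, the generator $Z$ of $so(2)\subset so(p,2)$ therefore acts on $\C^{2d}$ with eigenvalues $\pm i/2$. By Weyl symmetry all weights have the form $(\pm\frac12,\dots,\pm\frac12)$, and $2d$ is the dimension of a spin or half-spin representation.
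\end{rem}

\end{document}
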